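\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\ap}[1]{\lvert #1\rvert_p}
\DeclareMathOperator{\PGL}{PGL}

\title[Bicritical PCF maps]{A census of bicritical post-critically finite\\ rational maps in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05 (primary), 37P15, 37P30, 37P35 (secondary)}
\keywords{PCF, post-critically finite, bicritical rational maps, heights, arithmetic dynamics}

\begin{document}

\begin{abstract}
For every $d\ge3$ we list the post-critically finite (PCF) rational maps of degree $d$ that have two critical points and field of moduli $\QQ$. There are seven conjugacy classes, except in degree $6$, where there are eight. We obtain a complete list over any number field once $d$ is large compared with the degree of the field. We also bound the number of rational preperiodic points of these maps independently of $d$.
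\end{abstract}

\maketitle

\section{Introduction}

Let $\phi(z)\in\Qbar(z)$ be a rational map of degree $d\ge2$, and write $\phi^n$ for its $n$th iterate. A point $\alpha\in\PP^1$ is \emph{preperiodic} if its orbit $\{\phi^n(\alpha)\mid n\ge0\}$ is finite. The maps $f\circ\phi\circ f^{-1}$ with $f\in\PGL_2(\Qbar)$ form the \emph{conjugacy class} of $\phi$. The \emph{field of moduli} of $\phi$ is the fixed field of those automorphisms of $\Qbar$ that preserve this class. It is contained in every field over which some conjugate of $\phi$ is defined.

The \emph{post-critical set} of $\phi$ consists of the points $\phi^n(\gamma)$ with $\gamma$ critical and $n\ge1$.

\begin{define}
A rational map is \emph{post-critically finite} (PCF) if its post-critical set is finite. It is \emph{bicritical} if it has exactly two critical points in $\PP^1$.
\end{define}

All quadratic maps and all polynomials $z^d+c$ are bicritical. Milnor~\cite{Mil00} showed that in each degree the moduli space of bicritical maps is an affine plane.

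PCF maps are often compared with elliptic curves with complex multiplication~\cite{Sil}, and the problem of listing those of small arithmetic degree then corresponds to the class number problem. Benedetto, Ingram, Jones and Levy~\cite{BIJL} proved that, flexible Latt\`es maps aside, the list is finite once the degrees of the map and of the field are fixed. Few lists are known. Over $\QQ$, the cubic polynomials were found by Ingram~\cite{Ing12} and Anderson, Manes and Tobin~\cite{AMT}, and the quartic polynomials by Fraser (see~\cite{Hutz}). Lukas, Manes and Yap~\cite{LMY} combined a height bound with a computer sieve modulo primes to show that there are twelve classes of quadratic rational maps. According to Hutz's recent survey of the data~\cite{Hutz}, that is the only complete list for non-polynomial maps.

Some results hold in all degrees. The PCF polynomials $z^d+c$ were determined by Noytaptim and Petsche~\cite{NP} for totally real $c$, and by Sano~\cite{Sano} for $c$ in a CM field. Ingram~\cite{Ing20} gave an explicit height bound that confines the bicritical PCF maps of any one degree $d\ge4$, over fields of bounded degree, to a computable finite set. Our main result determines the bicritical maps with field of moduli $\QQ$ in all degrees at once.

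\begin{thm}\label{thm:Q}
Let $d\ge3$. There are exactly seven conjugacy classes of bicritical PCF maps of degree $d$ with field of moduli $\QQ$ if $d\ne6$, and exactly eight if $d=6$\textup{:}
\begin{center}
\renewcommand{\arraystretch}{2.4}
\begin{tabular}{llll}
all $d$\textup{:} & \textup{(1)} $z^d$ & \textup{(2)} $\dfrac1{z^d}$ & \textup{(3)} $1-z^d$\\
 & \textup{(4)} $\dfrac1{1-z^d}$ & \textup{(5)} $\dfrac{1-z^d}{1+z^d}$ &\\
$d$ odd\textup{:} & \textup{(6)} $\dfrac{1+z^d}{1-z^d}$ & \textup{(7)} $\dfrac{i-z^d}{i+z^d}$ &\\
$d$ even\textup{:} & \textup{(8)} $1-2z^d$ & \textup{(9)} $\dfrac1{1-2z^d}$ &\\
$d=6$\textup{:} & \multicolumn{3}{l}{\textup{(10)} $-5-\dfrac{z^6+75z^4+375z^2+125}{3z^5+50z^3+75z}$.}
\end{tabular}
\end{center}
The map \textup{(7)} has no conjugate defined over $\RR$. The other classes are therefore exactly those defined over $\QQ$.
\end{thm}

Most of these maps are easy to find; for instance (3), (4), (8) and (9) are the one-dimensional cases of examples in~\cite{Ing20}. We have not seen the sporadic map (10) before. The substance of the theorem is that there are no others. The proof needs no computer search.

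For larger fields we obtain a complete answer when $d$ is large.

\begin{thm}\label{thm:large}
Let $\phi$ be a bicritical PCF map of degree $d$. Suppose that either
\begin{enumerate}
\item[\textup{(a)}] the field of moduli of $\phi$ has degree at most $D$, and $d\ge3+2D(\log 6D)^3$\textup{;} or
\item[\textup{(b)}] $\phi$ and its critical points are defined over a totally real or CM field, and $d\ge9$.
\end{enumerate}
Then $\phi$ is conjugate to $z^{\pm d}$ or to one of the PCF maps listed in Proposition~\textup{\ref{prop:circle}}. In particular, its post-critical set has at most six points.
\end{thm}

The range in (a) is best possible apart from the constant and the logarithmic factor; see Section~\ref{sec:large}.

The uniform boundedness conjecture of Morton and Silverman predicts a bound for the number of rational preperiodic points of a map in terms of its degree and the degree of the field. For quadratic PCF maps over $\QQ$ the bound is six~\cite{LMY}. For bicritical PCF maps we show that the degree of the map plays no role.

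\begin{thm}\label{thm:preper}
\textup{(a)} A bicritical PCF map of degree $d\ge3$ defined over $\QQ$ has at most six rational preperiodic points, and at most four unless it is conjugate to $z^{\pm d}$. Both bounds are attained for every $d$.

\textup{(b)} For each $D$ there is a constant $C(D)$ with the following properties for all $d\ge4$. At most $C(D)$ classes of bicritical PCF maps of degree $d$ have field of moduli of degree at most $D$. A bicritical PCF map of degree $d$ over a field $K$ with $[K:\QQ]\le D$ has at most $C(D)$ preperiodic points in $\PP^1(K)$.
\end{thm}

\section{Background}\label{sec:bg}

We regard $\Qbar$ as a subfield of $\CC$. By the Riemann--Hurwitz formula, both critical points of a bicritical map are totally ramified. Moving them to $0$ and $\infty$ gives $\phi(z)=M(z^d)$ with $M\in\PGL_2$. We use a variant of the normal forms of Milnor~\cite{Mil00} and of Goksel and Jones~\cite{GJ}.

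\begin{lem}\label{lem:normal}
A bicritical map of degree $d$ that is not conjugate to $z^{\pm d}$ is conjugate, over the field generated by its coefficients and critical points, to
\[
1+az^d\quad(a\neq0)\qquad\text{or}\qquad
\phi_{\kappa,\beta}(z)=\frac{\kappa z^d+\beta}{z^d+\beta}\quad(\kappa\ne1,\ \beta\ne0).
\]
Put $\beta'=\kappa^{d+1}/\beta$ and $s=\beta+\beta'$. If $\kappa\neq0$, then $z\mapsto\kappa/z$ conjugates $\phi_{\kappa,\beta}$ to $\phi_{\kappa,\beta'}$. No other two distinct normal forms are conjugate. The field of moduli is $\QQ(a)$ or $\QQ(\kappa,s)$, respectively.
\end{lem}

\begin{proof}
Some critical value is not a critical point. So there is a coordinate in which the critical points are $0,\infty$ and $\phi(0)=1$. The two forms correspond to $\phi(\infty)=\infty$ and $\phi(\infty)=\kappa\ne\infty$. The coordinate is determined by the choice of the critical point placed at $0$. A second choice is available exactly when $\phi(\infty)\ne0,\infty$, and the change of coordinate is then $z\mapsto\kappa/z$. Substitution shows that it replaces $\beta$ by $\beta'$. Hence $a$, or the pair $(\kappa,s)$, is a complete invariant.
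\end{proof}

For a map in normal form we write $x_n=\phi^n(0)$, so that $x_1=1$. For $\phi=\phi_{\kappa,\beta}$ we have $x_2=(\beta+\kappa)/(\beta+1)$ and
\begin{equation}\label{eq:diff}
\phi(z)-\phi(w)=\frac{\beta(\kappa-1)(z^d-w^d)}{(z^d+\beta)(w^d+\beta)}.
\end{equation}
We will also use the invariant $u=s+\kappa+\kappa^d$. It satisfies
\begin{equation}\label{eq:u}
\beta u=(\beta+\kappa)(\beta+\kappa^d)\qquad\text{and}\qquad \kappa u=(\beta+\kappa)(\beta'+\kappa).
\end{equation}

Let $h$ denote the absolute logarithmic height, and let $\tau=(1+\sqrt5)/2$. Theorem~\ref{thm:large} depends on two known lower bounds.

\begin{thm}[Voutier~\cite{Vou}]\label{thm:vou}
If $\alpha$ has degree $n\ge2$ and is not a root of unity, then $n\,h(\alpha)>2/(\log 3n)^3$.
\end{thm}

\begin{thm}[Schinzel~\cite{Sch}]\label{thm:sch}
If $\alpha\neq0$ lies in a totally real or CM field and $|\alpha|\ne1$, then $h(\alpha)\ge\frac12\log\tau$.
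\end{thm}

We compare these with an upper bound that tends to zero as $d$ grows. The range $d\ge4$ is the same as in Ingram's bound~\cite[Theorem 2]{Ing20} for the height of $M$.

\begin{prop}\label{prop:height}
Let $\phi(z)=M(z^d)\in\Qbar(z)$ with $d\ge4$. Let $S\subset\PP^1(\Qbar)$ be a finite set with $0,\infty\in S$ and $\phi(S)\subset S$. Then
\[
h(x/y)\le\frac{\log4}{d-3}\qquad\text{for all }x,y\in S\setminus\{0,\infty\}.
\]
\end{prop}

\begin{proof}
Choose $x,y$ so that $H=h(x/y)$ is largest. We may assume $x^d\ne y^d$, since otherwise $H=0$. The points $X=\phi(x)$, $Y=\phi(y)$, $v=\phi(0)$, $v'=\phi(\infty)$ of $S$ are then distinct. Since $M$ preserves cross-ratios,
\begin{equation}\label{eq:cr}
\left(\frac xy\right)^d=\frac{(X-v)(Y-v')}{(X-v')(Y-v)}.
\end{equation}
It suffices to show that the right side has height at most $3H+\log4$.

Suppose that none of the four points is $0$ or $\infty$. At a given place, let $t_1\ge t_2\ge t_3\ge t_4$ be the logarithms of their absolute values. The numerator and the denominator in~\eqref{eq:cr} have absolute value at most $e^{t_1+t_2}$, times $4$ if the place is archimedean. Moreover
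\[
t_1+t_2\le t_1+t_2+\tfrac14(t_1-t_2+t_3-t_4)=\frac12\sum_i t_i+\frac14\sum_{i<j}|t_i-t_j|.
\]
Now sum over all places with the usual weights. Each point contributes $0$ to the first sum, by the product formula. Each of the six pairs of points contributes at most $2H$ to the second. This gives the bound.

If exactly one of the four points is $0$ or $\infty$, we may apply $z\mapsto1/z$ to all four and assume it is $\infty$. The cross-ratio is then a quotient of two differences of the other three points, so its height is at most $2H+\log2$. If both $0$ and $\infty$ occur, the height is at most $H+\log2$.
\end{proof}

\section{Local conditions}\label{sec:local}

Throughout this section and the next, $d\ge3$ and $\phi$ is a map in normal form with field of moduli $\QQ$. Thus $a\in\QQ$, or else $\kappa,s\in\QQ$ and $[\QQ(\beta):\QQ]\le2$. The proof of Theorem~\ref{thm:Q} has three steps.
\begin{enumerate}
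\item Use $p$-adic attracting cycles of periods one and two to show that $\kappa\in\ZZ$, with finitely many values of $\beta$ for each $\kappa$.
\item Show that $\kappa\in\{0,-1\}$, mainly by archimedean estimates.
\item Test the remaining candidates by reduction modulo a prime.
\end{enumerate}
This section carries out the first step and supplies the tests for the other two. The underlying principle, that a sufficiently attracting $p$-adic cycle attracts a critical point with infinite orbit, is that of~\cite{BIJL}. Reduction modulo primes was used to discard candidates in~\cite{LMY}. We need versions that are sharp enough at primes dividing $d$, and we prove them directly.

\subsection{Finite places}
Let $\ap{\cdot}$ be any extension to $\Qbar$ of the $p$-adic absolute value, with $\ap p=1/p$. Put $\epsilon=p^{-1/(p-1)}$ if $p\mid d$, and $\epsilon=1$ otherwise. Every $d$th root of unity $\zeta\ne1$ has $\ap{\zeta-1}\ge\epsilon$. Since $(d-1)(p-1)>2$ whenever $p\mid d$, we have
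\begin{equation}\label{eq:eps}
p^{-(d-1)/2}<\epsilon.
\end{equation}
If $x$ has degree at most $2$ and $\ap x<1$, then $\ap x\le p^{-1/2}$, and therefore $\ap x^{d-1}<\epsilon$.

We say that a map \emph{contracts} a $p$-adic disc if it sends the disc into itself with Lipschitz constant less than $1$. The root of unity in the next lemma appears for polynomials in Milnor's paper~\cite{Mil12}.

\begin{lem}\label{lem:land}
Suppose that $0$ is preperiodic, that $x_n\ne0$, and that $\phi^n$ contracts a disc containing $0$. Then for some $j\ge1$ we have $x_j\neq0,\infty$, and $x_{j+n}/x_j$ is a $d$th root of unity other than $1$. In particular $\ap{x_{j+n}/x_j-1}\ge\epsilon$.
\end{lem}

\begin{proof}
The differences $x_{(k+1)n}-x_{kn}$ tend to $0$ and take finitely many values, so they eventually vanish. Since $x_n\ne x_0$, there is a largest $j$ with $x_{j+n}\ne x_j$. These two points have the same image under $M(z^d)$. So neither is $0$ or $\infty$, and they have the same $d$th power.
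\end{proof}

\begin{lem}\label{lem:one}
Let $\phi=1+az^d$ with $\ap a<1$, or let $\phi=\phi_{\kappa,\beta}$ with $\ap\beta>\max(1,\ap\kappa)$ and put $a=(\kappa-1)/\beta$. If $0$ is preperiodic, then $\ap a\ge\epsilon$. If moreover $\ap a\le1/p$, then $d$ is even and $x_2=-1$.
\end{lem}

\begin{proof}
In both cases $\ap a<1$, and $\ap{\phi(z)-\phi(w)}=\ap a\ap{z^d-w^d}$ on the closed unit disc. So $\phi$ contracts that disc. For $j\ge1$ we get $\ap{x_j}=1$ and $\ap{x_{j+1}/x_j-1}\le\ap a^j$. Lemma~\ref{lem:land} gives $\ap a^j\ge\epsilon$ for some $j\ge1$.

If $\ap a\le1/p$, this forces $p=2$, $2\mid d$, $\ap a=1/2$ and $j=1$. Then $x_2$ is a root of unity with $\ap{x_2-1}=1/2$, so $x_2=-1$.
\end{proof}

\begin{lem}\label{lem:two}
Let $\phi=\phi_{\kappa,\beta}$ with $\kappa\in\ZZ$, $\ap{\beta'}\le\ap\beta\le1$ and $\beta\ne-\kappa$. If $0$ is preperiodic, then $\ap{\beta+\kappa}\ge\ap{\kappa-1}$.
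\end{lem}

\begin{proof}
Put $\rho=\ap{\kappa-1}\le1$, and suppose $\ap{\beta+\kappa}<\rho$. Then $\ap{\beta+1}=\rho$, and $\delta=\ap{x_2}$ satisfies $0<\delta<1$. Thus $\delta^{d-1}<\epsilon$.

We claim that $\eta=\delta^d/\ap\beta$ is also less than $\epsilon$. This is clear if $\delta\le\ap\beta$. If $\delta>\ap\beta$, then $\ap{\beta+1}=1$ and $\delta=\ap\kappa\le1/p$. Since $\ap\beta^2\ge\ap{\beta\beta'}=\ap\kappa^{d+1}$, we get $\eta\le\ap\kappa^{(d-1)/2}<\epsilon$ by~\eqref{eq:eps}.

Let $U$ be the disc $\ap z\le\delta$. On $U$ we have $\ap{z^d+\beta}=\ap\beta$, so~\eqref{eq:diff} gives
\[
\ap{\phi(z)-\phi(w)}=\rho\,\ap{z^d-w^d}/\ap\beta .
\]
In particular $\phi(U)$ lies in the disc $V$ given by $\ap{z-1}\le\rho\eta$. On $V$ we have $\ap{z^d+\beta}=\rho$, so there $\ap{\phi(z)-\phi(w)}\le\ap\beta\ap{z-w}/\rho$. Combining the two estimates,
\[
\ap{\phi^2(z)-\phi^2(w)}\le\delta^{d-1}\ap{z-w}\qquad(z,w\in U).
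\]
So $\phi^2$ contracts $U$ and maps it into the disc of radius $\delta^d$ about $x_2$. Hence $\ap{x_{j+2}/x_j-1}$ is at most $\delta^{d-1}$ for even $j\ge2$, and at most $\eta$ for odd $j$. This contradicts Lemma~\ref{lem:land}.
\end{proof}

\begin{prop}\label{prop:integral}
If $\phi_{\kappa,\beta}$ is PCF, then $\kappa\in\ZZ$. After possibly exchanging $\beta$ and $\beta'$, one of the following holds\textup{:}
\begin{enumerate}
\item[\textup{(i)}] $(\kappa,\beta)=(-1,1)$\textup{;}
\item[\textup{(ii)}] $d$ is even and $\beta=-(\kappa+1)/2$\textup{;}
\item[\textup{(iii)}] $u$ is a nonzero integer dividing $(\kappa-1)^2$.
\end{enumerate}
\end{prop}

\begin{proof}
At any given $p$ we may assume $\ap{\beta'}\le\ap\beta$. This follows from Lemma~\ref{lem:normal} if $\kappa\neq0$, and is automatic if $\kappa=0$.

If $\ap\kappa>1$, then $\ap\beta\ge\ap\kappa^{(d+1)/2}$. Lemma~\ref{lem:one} gives $\epsilon\le\ap a\le p^{-(d-1)/2}$, contrary to~\eqref{eq:eps}. So $\kappa\in\ZZ$. If $\ap s>1$, then $\ap\beta=\ap s\ge p$. Lemma~\ref{lem:one} shows that $d$ is even and $x_2=-1$, which is (ii). We may therefore assume that $s$ and $u$ are integers.

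Suppose $u\ne0$. If $p\nmid\kappa$, then $\ap\beta=\ap{\beta'}=1$ and Lemma~\ref{lem:two} applies to both $\beta$ and $\beta'$. By~\eqref{eq:u}, $\ap u\ge\ap{\kappa-1}^2$. If $p\mid\kappa$, Lemma~\ref{lem:two} gives $\ap{\beta+\kappa}\ge1$. Then $\ap\beta=1$, and $\ap u=1$ by~\eqref{eq:u}. So (iii) holds.

Suppose $u=0$. By~\eqref{eq:u}, $\kappa\ne0$ and we may take $\beta=-\kappa$. Let $p\mid\kappa$ and $0<\ap z\le\ap\kappa$. Then $w=\phi(z)$ satisfies $0<\ap{w-1}=\ap z^d/\ap\kappa<\epsilon$, so $w^d\ne1$. Hence
\[
0<\ap{\phi^2(z)}=\ap\kappa\ap{w^d-1}\le\ap z^d.
\]
It follows that the critical value $\kappa$ has infinite orbit. So $\kappa$ has no prime factor, and (i) holds.
\end{proof}

The next lemma is our test modulo a prime.

\begin{lem}\label{lem:sieve}
Let $\phi=\phi_{\kappa,\beta}$ with $\kappa\in\ZZ$ and $\ap\beta=\ap{\kappa-1}=1$. Suppose that $\delta=\ap{x_n}$ satisfies $0<\delta<1$, and that $\delta\le\ap{x_j}\le\delta^{-1}$ for $1\le j\le n$. Then $\phi$ is not PCF.
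\end{lem}

\begin{proof}
The map $\phi$ has good reduction, so it does not increase $p$-adic chordal distance. Let $U$ be the disc $\ap z\le\delta$. By~\eqref{eq:diff}, for $z,w\in U$ and $j\ge1$ the chordal distance from $\phi^j(z)$ to $\phi^j(w)$ is at most $\delta^{d-1}\ap{z-w}$. So $\phi^n$ contracts $U$, and $x_{j+n}$ is within chordal distance $\delta^d$ of $x_j$ for every $j\geq1$. By induction, $\delta\le\ap{x_j}\le\delta^{-1}$ for all $j\ge1$. Therefore $\ap{x_{j+n}/x_j-1}\le\delta^{d-1}<\epsilon$ for all $j\ge1$. By Lemma~\ref{lem:land}, $0$ is not preperiodic.
\end{proof}

\subsection{The infinite place}

\begin{lem}\label{lem:arch}
The map $\phi=\phi_{\kappa,\beta}$ is not PCF in any of the following cases\textup{:}
\begin{enumerate}
\item[\textup{(a)}] $|\beta|>(1+1/d)^d\,(1+d|\kappa-1|)$\textup{;}
\item[\textup{(b)}] $\beta$ is real and $\beta>-\kappa\ge0$\textup{;}
\item[\textup{(c)}] $d=4$, $\kappa=-2$, and $\beta$ is real with $5/4<\beta<2$.
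\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $r=1+1/d$. For $|z|\le r$ we have
\[
|\phi(z)-1|\le\frac{|\kappa-1|\,r^d}{|\beta|-r^d}<\frac1d.
\]
So $\phi$ maps this closed disc into its interior, and the image omits $0$. By the Schwarz lemma, $\phi$ has an attracting fixed point that is not critical. But every cycle of a PCF map is repelling or superattracting~\cite[Corollary 14.5]{Mil06}.

For (b) and (c), note that $0$ is not preperiodic if $\phi$ maps some set $J\ni0$ injectively into $J\setminus\{0\}$. In (b), take $J=[0,1]$.

In (c), put $y=x_2\in(-1/3,0)$ and $t=x_3=1-3y^4/(\beta+y^4)$. Then $1-3y^4<t<1$, so
\[
2t^4>2-24y^4>2-|y|>2-\frac{3|y|}{1+|y|}=\beta.
\]
Thus $\phi(t)<0$. The map $\phi$ sends $[y,0]$ bijectively to $[t,1]$, and $[t,1]$ bijectively to $[y,\phi(t)]$. Take $J=[y,0]\cup[t,1]$.
\end{proof}

\section{PCF maps with field of moduli $\QQ$}\label{sec:Q}

Table~\ref{tab:portraits} gives the critical orbits of the maps (3)--(10) in normal form. They are all PCF. For each $d$ they are pairwise non-conjugate, by Lemma~\ref{lem:normal}. The last row becomes the map (10), in the variable $w$, under the substitution $z=\tau^{-1}(w-\sqrt5)/(w+\sqrt5)$. Its critical orbits then read
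\[
\pm\sqrt5\mapsto-5\mp2\sqrt5\mapsto0\mapsto\infty\mapsto\infty.
\]

\begin{table}[ht]
\caption{Bicritical PCF maps with field of moduli $\QQ$, other than $z^{\pm d}$}
\label{tab:portraits}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|l|}\hline
Map & $d$ & $a$ or $(\kappa,\beta)$ & Critical orbits\\ \hline\hline
(3) & all & $-1$ & $0\mapsto1\mapsto0$;\quad $\infty\mapsto\infty$\\ \hline
(4) & all & $(0,-1)$ & $0\mapsto1\mapsto\infty\mapsto0$\\ \hline
(5) & odd & $(-1,1)$ & $0\mapsto1\mapsto0$;\quad $\infty\mapsto-1\mapsto\infty$\\
 & even & & $\infty\mapsto-1\mapsto0\mapsto1\mapsto0$\\ \hline
(6) & odd & $(-1,-1)$ & $0\mapsto1\mapsto\infty\mapsto-1\mapsto0$\\ \hline
(7) & $1\bmod4$ & $(-1,i)$ & $0\mapsto1\mapsto i\mapsto0$;\quad $\infty\mapsto-1\mapsto-i\mapsto\infty$\\
 & $3\bmod4$ & & $0\mapsto1\mapsto i\mapsto\infty\mapsto-1\mapsto-i\mapsto0$\\ \hline
(8) & even & $-2$ & $0\mapsto1\mapsto-1\mapsto-1$;\quad $\infty\mapsto\infty$\\ \hline
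(9) & even & $(0,-\frac12)$ & $\infty\mapsto0\mapsto1\mapsto-1\mapsto-1$\\ \hline
(10) & $6$ & $(-1,\tau^{-3})$ & $0\mapsto1\mapsto-\tau^{-1}\mapsto\tau^{-1}\mapsto\tau^{-1}$;\\
 & & & $\infty\mapsto-1\mapsto-\tau^{-1}$\\ \hline
\end{tabular}
\end{table}

If (7) had a real conjugate, it would commute with an antiholomorphic involution of $\PP^1(\CC)$ that has fixed points. Such an involution either fixes $0,\infty,1$, or exchanges $0$ with $\infty$ and $1$ with $-1$. In the first case it is $z\mapsto\bar z$, which does not commute with (7). In the second it is $z\mapsto-1/\bar z$, which has no fixed point. So (7) has no real conjugate.

It remains to show that a PCF map in normal form appears in the table, up to exchanging $\beta$ and $\beta'$.

\subsection{Polynomials}
Let $\phi=1+az^d$. If $\ap a>1$, the orbit of $0$ is $p$-adically unbounded. If $\ap a<1$, Lemma~\ref{lem:one} shows that $d$ is even and $a=-2$. Otherwise $a=\pm1$, and for $a=1$ the orbit of $0$ is unbounded in $\RR$. This leaves (3) and (8).

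\subsection{Maps with $|\kappa|\ge2$}

\begin{prop}
If $\phi_{\kappa,\beta}$ is PCF, then $\kappa\in\{0,-1\}$.
\end{prop}

\begin{proof}
Suppose $k=|\kappa|\ge2$. We are in case (ii) or (iii) of Proposition~\ref{prop:integral}.

\smallskip
\emph{Case 1: $\beta$ is not real.} Then (iii) holds, $\beta'=\bar\beta$, and $\kappa^{d+1}=|\beta|^2$. By~\eqref{eq:u}, $\kappa u=|\beta+\kappa|^2>(|\beta|-k)^2$. So $u$ has the sign of $\kappa$, and
\[
k\bigl(k^{(d-1)/2}-1\bigr)^2<|u|\le(\kappa-1)^2.
\]
This is impossible for $\kappa\ge2$. So $\kappa<0$, and $d$ is odd because $\kappa^{d+1}>0$. The inequality now forces $d=3$ and $k\le3$. As $u$ divides $(\kappa-1)^2$, the pair $(\kappa,u)$ is $(-2,-3)$, $(-3,-16)$ or $(-2,-9)$. We apply Lemma~\ref{lem:sieve} with $n=3$, at a place where $\beta$ has the residue shown.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|l|}\hline
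$\kappa$ & Equation for $\beta$ & $p$ & Residue of $\beta$ & Orbit\\ \hline\hline
$-2$ & $\beta^2-7\beta+16=0$ & $5$ & $1$ & $x_2\equiv2$, \ $x_3\equiv0$\\ \hline
$-3$ & $\beta^2-14\beta+81=0$ & $19$ & $2$ & $x_2\equiv6$, \ $x_3\equiv0$\\ \hline
$-2$ & $\beta^2-\beta+16=0$ & $2$ & $1\bmod16$ & $|x_2|_2=2$, \ $|x_3|_2=\frac12$\\ \hline
\end{tabular}
\end{center}
In the first two rows we must also check that $x_3\ne0$. If $x_3=0$, then $|x_2|^3=|\beta/\kappa|=k>1$. But $|x_2|^2=|\beta+\kappa|^2/|\beta+1|^2$ equals $1/4$ and $1/2$, respectively. So none of the three maps is PCF.

\smallskip
\emph{Case 2: $\beta$ is real and $d$ is odd.} Again (iii) holds. The map $\phi$ is injective on $\PP^1(\RR)$, so both critical points are periodic. Hence some $\phi^n$ fixes both $0$ and $\kappa=\phi(\infty)$. Let $p\mid\kappa$. Then $p\nmid u$, so $p\nmid s$, and we may assume $\ap\beta=1$. Now $\phi$ has good reduction and $\ap{\phi(\kappa)-\phi(0)}=\ap\kappa^d$. Therefore
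\[
\ap\kappa=\ap{\phi^n(\kappa)-\phi^n(0)}\le\ap\kappa^d,
\]
a contradiction.

\smallskip
\emph{Case 3: $\beta$ is real and $d$ is even.} Let $B=\max(|\beta|,|\beta'|)$. In case (ii) we have $B\ge2k^{d+1}/(k+1)\ge k^d$. In case (iii), label the roots so that $|\beta|=B$. Then $B\ge k^{(d+1)/2}\ge2^{3/2}k$, and~\eqref{eq:u} gives
\[
|\beta+\kappa^d|\le\frac{(\kappa-1)^2}{1-2^{-3/2}}<1.55\,(\kappa-1)^2.
\]
In both cases $B\ge k^d-1.55(\kappa-1)^2$. By Lemma~\ref{lem:arch}(a),
\begin{equation}\label{eq:even}
k^d\le1.55\,(\kappa-1)^2+(1+1/d)^d\,(1+d|\kappa-1|).
\end{equation}
Let $R_d(k)$ be the right side with $|\kappa-1|$ replaced by $k+1$. The ratio $R_d(k)/k^d$ decreases with $k$, and
\[
R_4(3)<67<3^4,\qquad R_6(2)<62<2^6,\qquad R_d(2)<17+9d<2^d\quad(d\ge8).
\]
For $(d,\kappa)=(4,2)$ the right side of~\eqref{eq:even} is less than $14$. Only $(d,\kappa)=(4,-2)$ remains.

For this pair Lemma~\ref{lem:arch}(a) requires $B<32$, which excludes (ii), where $B=64$. In (iii) we have $\beta\beta'=-32$ and $s=u-14\ge-23$. So the positive root $\beta$ exceeds $5/4$. It is not $2$, since $u\ne0$. Parts (b) and (c) of Lemma~\ref{lem:arch} exclude all other values.
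\end{proof}

\subsection{Maps with $\kappa=0$}
Here $u=\beta$. Proposition~\ref{prop:integral} gives $\beta=\pm1$, or $\beta=-1/2$ with $d$ even. Lemma~\ref{lem:arch}(b) excludes $\beta=1$. This leaves (4) and (9).

\subsection{Maps with $\kappa=-1$}
Now $\phi(z)=(\beta-z^d)/(\beta+z^d)$. Case (i) of Proposition~\ref{prop:integral} is the map (5), and case (ii) would give $\beta=0$. So we may assume that $u$ divides $4$.

Let $d$ be odd. Then $\beta\beta'=1$ and $s=u+2\in\{-2,0,1,3,4,6\}$. The values $-2$ and $0$ give (6) and (7). For $s\ge3$ there is a real root $\beta>1$, and Lemma~\ref{lem:arch}(b) applies. For $s=1$ we have $|\beta+1|_3=3^{-1/2}$ and $|\beta-1|_3=1$. So $|x_2|_3=3^{1/2}$ and $|x_3+1|_3=3^{-d/2}$. Since $\phi(-1)=(\beta+1)/(\beta-1)$, it follows that $|x_4|_3=3^{-1/2}$. Lemma~\ref{lem:sieve} with $n=4$ excludes this map.

Let $d$ be even. Then $\beta\beta'=-1$ and $s=u$. Take $\beta>0$. If $s>0$, then $\beta>1$ and Lemma~\ref{lem:arch}(b) applies. In the other three cases $\beta$ and $x_2$ are algebraic units, and
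\[
x_3=\frac{\theta^m-1}{\theta^m+1}\qquad\text{where }\theta^m=\beta/x_2^d,
\]
with the following values.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
$s$ & $\theta$ & $\beta$ & $x_2$ & $m$\\ \hline\hline
$-1$ & $\tau$ & $\theta^{-1}$ & $-\theta^{-3}$ & $3d-1$\\ \hline
$-2$ & $1+\sqrt2$ & $\theta^{-1}$ & $-\theta^{-1}$ & $d-1$\\ \hline
$-4$ & $\tau$ & $\theta^{-3}$ & $-\theta^{-1}$ & $d-3$\\ \hline
\end{tabular}
\end{center}
Since $m$ is odd and $\theta$ has norm $-1$, the norm of $\theta^m-1$ is $-T_m$, where $T_m$ is the trace of $\theta^m$. If an odd prime $p$ divides $T_m$, then $0<\ap{x_3}<1$ at some place above $p$, and Lemma~\ref{lem:sieve} shows that $\phi$ is not PCF.

For $\theta=1+\sqrt2$ the traces $2,2,6,14,\dots$ are all $2$ modulo $4$. So $T_m$ has an odd prime factor for $m\ge3$. For $\theta=\tau$ the traces are the Lucas numbers, which modulo $8$ repeat the block $2,1,3,4,7,3,2,5,7,4,3,7$. So $T_m$ has an odd prime factor once $T_m>4$, and in particular for $m\ge5$. Only $s=-4$ with $d=4$ or $d=6$ survives.

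If $d=4$, then $x_3=\tau^{-3}$ is a unit and $x_4=(\tau^9-1)/(\tau^9+1)$. As $T_9=76$, Lemma~\ref{lem:sieve} applies with $p=19$ and $n=4$. If $d=6$, then $x_3=\tau^{-1}=-x_2$, and we obtain (10). This completes the proof of Theorem~\ref{thm:Q}.\qed

\section{PCF maps of large degree}\label{sec:large}

For large $d$, Proposition~\ref{prop:height} will force the post-critical points other than $0$ and $\infty$ onto the unit circle $C$. We first list the maps with this property.

\begin{prop}\label{prop:circle}
Let $\phi$ be a map of degree $d\ge2$ in normal form whose post-critical set lies in $C\cup\{0,\infty\}$. Then $\phi$ is conjugate to one of the following, where $a\ne0$ and $\kappa\ne1$.
\begin{enumerate}
\item[\textup{(A)}] $1+az^e$ with $e=\pm d$, where $a=-1$, or $(1+a)^d=1$, or else $a^2+a+1=0$ and $e\equiv1\pmod6$.
\item[\textup{(B)}] $\phi_{\kappa,\beta}$ with $\beta=(\kappa-y)/(y-1)$, where $y\ne1,\kappa$ and either $\kappa^d=y^d=1$, or $\kappa,y,y'$ are all $2d$th roots of unity. Here $y'$ is defined by
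\[
\frac{y'-1}{y'-\kappa}=-\frac{y-1}{y-\kappa}.
\]
\item[\textup{(C)}] $\phi_{\kappa,-1}$ with $\kappa^d=1$ or $\kappa^{d+1}=1$\textup{;} or $\phi_{\kappa,-\kappa}$ with $\kappa^{d-1}=1$.
\item[\textup{(D)}] $\phi_{-1,\pm i}$\textup{;} or $\phi_{\kappa,-\kappa^2}$ with $\kappa^2+\kappa+1=0$ and $d\equiv\pm2\pmod6$.
\end{enumerate}
Conversely, each of these maps is PCF. Its post-critical set has at most six points, each of which is $0$, $\infty$ or a root of unity.
\end{prop}

\begin{proof}
Let $P$ be the set of post-critical points on $C$, so $1\in P$. The image $\Gamma=\phi(C)$ is a circle in $\PP^1(\CC)$ that avoids both critical values. Since $1\in C\setminus\Gamma$, the set $\Gamma\cap C$ has at most two points. By hypothesis $\phi(P)\subset\Gamma\cap(C\cup\{0,\infty\})$.

Suppose first that $\phi(\infty)\in\{0,\infty\}$. Conjugating by $1/z$ if necessary, we have $\phi=1+az^e$ with $e=\pm d$, and $\Gamma$ is the circle $|z-1|=|a|$. If $a\ne-1$, then $\zeta=1+a\in P$ and $\phi(\zeta)\in\{\zeta,0,\zeta^{-1}\}$. If $\phi(\zeta)=\zeta$, then $\zeta^d=1$. If $\phi(\zeta)=0$, then $|a|=1$, so $\zeta$ has order $6$ and $a=\zeta^2$; the equation $\phi(\zeta)=0$ then says $e\equiv1\pmod 6$. If $\phi(\zeta)=\zeta^{-1}\ne\zeta$, then $\zeta^e=-\zeta^{-1}$ and $\phi(\zeta^{-1})=1+\zeta-\zeta^2$. For $\zeta\in C\setminus\{\pm1\}$ this is none of $\zeta,0,\zeta^{-1}$, a contradiction. So $\phi$ is in (A).

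Now let $\phi=\phi_{\kappa,\beta}$ with $\kappa\in P$. We have
\begin{equation}\label{eq:apoll}
\frac{\phi(z)-1}{\phi(z)-\kappa}=-\frac{z^d}\beta .
\end{equation}

Suppose $\phi(P)\subset C$, and put $y=\phi(1)$, so that $\beta=(\kappa-y)/(y-1)$. If $\phi(P)=\{y\}$, then $\kappa^d=y^d=1$. Otherwise $\phi(P)=\{y,y'\}$ with $y'\neq y$. If $x\in P$ and $\phi(x)=y'$, then by~\eqref{eq:apoll} $x^d$ is a cross-ratio of the four points $y',y,1,\kappa$ of $C$. It is therefore real, of modulus $1$, and different from $1$. So $x^d=-1$, and $y'$ is the point defined in (B). Every $x\in P$ has $x^d=\pm1$, so $\phi$ is in (B).

Suppose finally that $\phi(P)$ contains $0$ or $\infty$. Then $|\beta|=1$ by~\eqref{eq:apoll}, and $\Gamma$ is the line through $0$ and $\pm\xi$, where $\xi^2=\kappa$. Put $c=-\xi/\beta$. By~\eqref{eq:apoll},
\[
\phi(z)=\infty,\ 0,\ -\xi,\ \xi\qquad\text{according as}\qquad cz^d=\xi,\ \xi^{-1},\ 1,\ -1.
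\]
So $P\subset\{1,\kappa,\pm\xi\}$, and $cx^d\in\{\xi^{\pm1},\pm1\}$ for all $x\in P$. For $w=\pm\xi$ we have
\begin{equation}\label{eq:sq}
(cw^d)^2=c\cdot c\kappa^d.
\end{equation}
There are three possibilities for the values $c$ and $c\kappa^d$.

If both lie in $\{\xi^{\pm1}\}$, then either $\beta=-1$ and $\kappa^d\in\{1,\kappa^{-1}\}$, or $\beta=-\kappa$ and $\kappa^d\in\{1,\kappa\}$. When $\kappa^d=1$ these two maps are conjugate. So $\phi$ is conjugate to a map in (C).

If both are $\pm1$, then one of the points $w=\pm\xi$ maps to $0$ or $\infty$. Then~\eqref{eq:sq} gives $\kappa=-1$, and so $\beta=\pm i$.

If exactly one is $\pm1$, we may assume that it is $c$, after conjugating by $z\mapsto\kappa/z$. Apply~\eqref{eq:sq} to $w=\phi(1)\in P$. The left side is $1$ or $\xi^{\pm2}$, and the right side is $\pm\xi^{\pm1}$. As $\xi\ne\pm1$, we get $\kappa^3=1$, and we may take $\xi=\kappa^2$. The condition $c\kappa^d=\xi^{\pm1}$ forces $c=1$ and $3\nmid d$. Thus $\beta=-\kappa^2$ and $-\xi\in P$. The condition $(-\xi)^d\in\{\xi^{\pm1},\pm1\}$ then forces $d$ to be even. So the last two possibilities give (D).

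For the converse, the same formulas show that the post-critical set lies in $\{0,\infty,1,1+a\}$ in case (A), in $\{1,\kappa,y\}$ or $\{1,\kappa,y,y'\}$ in case (B), and in $\{0,\infty,1,\kappa\}$ in case (C). In case (D) it lies in $\{0,\infty,\pm1,\pm i\}$ or $\{0,\infty,1,\kappa,-\kappa^2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We may assume that $\phi$ is in normal form. Let $x\ne0,\infty$ be post-critical. Since $1$ is also post-critical, Proposition~\ref{prop:height} gives $h(x)\le(\log4)/(d-3)$.

In case (a), $x$ has degree at most $2D$ by Lemma~\ref{lem:normal}, and
\[
h(x)<\frac1{D(\log6D)^3}<\log2.
\]
So $x=\pm1$ if $x$ is rational, and otherwise $x$ is a root of unity by Theorem~\ref{thm:vou}. In case (b), $x$ lies in the given field and $h(x)\le\frac16\log4<\frac12\log\tau$. So $|x|=1$ by Theorem~\ref{thm:sch}. In both cases Proposition~\ref{prop:circle} applies.
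\end{proof}

To see that (a) is close to optimal, let $y\in(0,1)$ satisfy $y^d+y=1$. The map $1+(y-1)z^{-d}$ has the critical cycle $0\mapsto\infty\mapsto1\mapsto y\mapsto0$, and its field of moduli has degree at most $d$. It is not conjugate to a map in Proposition~\ref{prop:circle}, because the ratio $y$ of two of its post-critical points is not a root of unity. So the conclusion of Theorem~\ref{thm:large} fails for $D=d$.

\section{Rational preperiodic points}\label{sec:preper}

Maps over $K$ that are conjugate over $\Qbar$ need not be conjugate over $K$, and such twists can have different numbers of $K$-rational preperiodic points. We handle all twists together by passing to the field $L$ generated over $K$ by the two critical points. It has degree at most $2$ over $K$.

\begin{proof}[Proof of Theorem~\ref{thm:preper}]
(a) Suppose first that $\phi$ is conjugate to $z^{\pm d}$. Over $L$ it takes the form $cz^{\pm d}$, whose preperiodic points other than $0,\infty$ form one coset of the group of roots of unity. If $L=\QQ$, this gives at most four rational preperiodic points. If $L\ne\QQ$, the critical points are irrational and $L$ has at most six roots of unity, so there are at most six. The bound is attained, because the $d$th power map of the norm one conic of $\QQ(\sqrt{-3})$ is defined over $\QQ$, and that conic contains the six sixth roots of unity.

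Otherwise, let $f\in\PGL_2(L)$ be such that $\psi=f\circ\phi\circ f^{-1}$ is a normal form in Table~\ref{tab:portraits}. Solving $w=\psi(z)$ for $z^d$ in each row shows that
\[
d\,h(z)\le h(w)+\log2+b,
\]
where $b=h(\tau^{-3})=\frac32\log\tau$ in the last row and $b=0$ in the others. Apply this to a point of largest height in a finite orbit. We find that every preperiodic point $z$ of $\psi$ has
\[
h(z)\le\frac{\log2+b}{d-1}\le\frac12\log2 .
\]
If $L=\QQ$, the rational preperiodic points of $\psi$ are therefore among $0,\infty,\pm1$. All four are preperiodic for the map (5).

If $L\neq\QQ$, let $\sigma$ be its nontrivial automorphism. The map $g=\sigma(f)\circ f^{-1}$ conjugates $\psi$ to $\sigma(\psi)$ and exchanges $0$ and $\infty$. Hence $g(\psi(\infty))=1$, so $\psi(\infty)\ne0,\infty$. By the table, $\psi(\infty)=-1$ and $g(z)=-1/z$. A rational preperiodic point of $\phi$ thus gives a preperiodic point $z\in L$ of $\psi$ with $\sigma(z)=-1/z$. The minimal polynomial of $z$ over $\ZZ$ is $mX^2+nX-m$ with $m\ge1$ and $n\ne0$, and
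\[
\frac{|n|+\sqrt{n^2+4m^2}}2=e^{2h(z)}\le2.
\]
So $m=|n|=1$, which leaves at most four values of $z$.

(b) Let $N$ be the number of nonzero algebraic numbers of degree at most $2D$ and height at most $\log4$. It is finite by Northcott's theorem. A map in normal form is determined by $d$ and the post-critical points $\phi(1)$ and $\phi(\infty)$. By Lemma~\ref{lem:normal} and Proposition~\ref{prop:height}, each of these takes at most $N+2$ values. So there are at most $(N+2)^2+2$ classes in each degree.

For the second claim, conjugate over $L$ to move the critical points to $0$ and $\infty$. The set $S$ of preperiodic points in $\PP^1(L)$ is finite by Northcott's theorem, and it satisfies the hypotheses of Proposition~\ref{prop:height}. Hence $\#S\le N+2$.
\end{proof}

\begin{remark}
These results leave some questions open.
\begin{enumerate}
\item Can the logarithmic factor in Theorem~\ref{thm:large}(a) be removed? By Proposition~\ref{prop:height}, this would follow from Lehmer's conjecture.
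\item The map (10) shows that Theorem~\ref{thm:large}(b) fails for $d=6$. What are the other exceptions with $3\le d\le8$?
\item Does Theorem~\ref{thm:preper}(b) have an analog for the preperiodic points of PCF maps with a bounded number of critical points? Our arguments use the identity $\phi(z)=M(z^d)$ throughout, and do not apply to maps with three or more critical points.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMT} J. Anderson, M. Manes and B. Tobin, \emph{Cubic post-critically finite polynomials defined over $\QQ$}, arXiv:2001.10471.

\bibitem{BIJL} R. Benedetto, P. Ingram, R. Jones and A. Levy, \emph{Attracting cycles in $p$-adic dynamics and height bounds for postcritically finite maps}, Duke Math. J. 163 (2014), 2325--2356.

\bibitem{GJ} V. Goksel and R. Jones, \emph{On the arithmetic of bicritical rational functions}, arXiv:2601.20122.

\bibitem{Hutz} B. Hutz, \emph{Dynabase: a database of extreme examples in arithmetic dynamics}, arXiv:2611.26727.

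\bibitem{Ing12} P. Ingram, \emph{A finiteness result for post-critically finite polynomials}, Int. Math. Res. Not. (2012), 524--543.

\bibitem{Ing20} P. Ingram, \emph{Minimally critical endomorphisms of $\PP^N$}, arXiv:2006.12869.

\bibitem{LMY} D. Lukas, M. Manes and D. Yap, \emph{A census of quadratic post-critically finite rational functions defined over $\QQ$}, LMS J. Comput. Math. 17A (2014), 314--329.

\bibitem{Mil00} J. Milnor, \emph{On rational maps with two critical points}, Experiment. Math. 9 (2000), 481--522.

\bibitem{Mil06} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{Mil12} J. Milnor, \emph{Arithmetic of unicritical polynomial maps}, arXiv:1203.5447.

\bibitem{NP} C. Noytaptim and C. Petsche, \emph{Totally real algebraic integers in short intervals, Jacobi polynomials, and unicritical families in arithmetic dynamics}, preprint, 2022.

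\bibitem{Sano} K. Sano, \emph{Postcritically finite unicritical polynomials over CM fields}, arXiv:2611.16354.

\bibitem{Sch} A. Schinzel, \emph{On the product of the conjugates outside the unit circle of an algebraic number}, Acta Arith. 24 (1973), 385--399; Addendum, 26 (1975), 329--331.

\bibitem{Sil} J. H. Silverman, \emph{Moduli spaces and arithmetic dynamics}, CRM Monograph Series 30, American Mathematical Society, 2012.

\bibitem{Vou} P. Voutier, \emph{An effective lower bound for the height of algebraic numbers}, Acta Arith. 74 (1996), 81--95.

\end{thebibliography}

\end{document}
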